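\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Sharp R\'enyi entropy power inequalities of order less than one\\ for arbitrary densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study R\'enyi entropy power inequalities of order $r\in(0,1)$ in $\R^d$ without convexity assumptions. Li, Marsiglietti and Melbourne (2019) showed that an inequality of Bobkov--Chistyakov type fails in large dimensions. We prove that it holds if and only if $r>d/(d+2)$, and otherwise we find the rate at which the best constant decays with the number of summands. We compute the best constant exactly for $r\le(d-2)/d$, asymptotically for $r=d/(d+2)$, and, over all numbers of summands, exactly on an interval to the right of $d/(d+2)$. We also show that for every $r$ and $d$ an explicit power of the R\'enyi entropy power is super-additive. The exponent is optimal for $r\le(d-2)/d$ and tends to $1$ as $r\to1$.
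\end{abstract}

\section{Introduction}

For a random vector $X$ in $\R^d$ with density $f$, the R\'enyi entropy and the R\'enyi entropy power of order $r\neq1$ are
$$
h_r(X)=\frac1{1-r}\log\int_{\R^d}f(x)^r\,dx,\qquad N_r(X)=e^{2h_r(X)/d}.
$$
The Shannon entropy corresponds to the limit $r\to1$. Our results concern $r\in(0,1)$, and we set
$$
\beta=\frac r{1-r},\qquad p=\frac d{2\beta}=\frac{d(1-r)}{2r},\qquad \eta=\beta-\frac d2 .
$$
Then $N_r(X)^p=\|f\|_r=(\int f^r)^{1/r}$, and the conditions $r>d/(d+2)$, $p<1$ and $\eta>0$ are equivalent.

By the Entropy Power Inequality (EPI) of Shannon \cite{Sha} and Stam \cite{Sta}, $N_1$ is super-additive over independent summands. Two kinds of extension are known for $r>1$. Bobkov and Chistyakov \cite{BC} proved that
\begin{equation}\label{eq:c}
N_r(X_1+\cdots+X_n)\ge c\sum_{i=1}^nN_r(X_i)
\end{equation}
with $c$ depending only on $r$, and Ram and Sason \cite{RS} improved the constant for fixed $n$. For $r=\infty$ the best constant in each dimension was found by Madiman, Melbourne and Xu \cite{MMX}; see \cite{BRT} for its stability. Bobkov and Marsiglietti \cite{BM} removed the constant at the price of an exponent,
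\begin{equation}\label{eq:alpha}
N_r(X+Y)^\alpha\ge N_r(X)^\alpha+N_r(Y)^\alpha,
\end{equation}
and their exponent was lowered by Li \cite{Li}.

The range $r\in(0,1)$ was raised as an open problem in \cite{BC,RS,Li}. Marsiglietti and Melbourne \cite{MM} obtained both inequalities for log-concave densities (see also Rioul \cite{Rio}), and Li, Marsiglietti and Melbourne \cite{LMM} extended them to $s$-concave densities, for $r$ above a bound depending on $s$ and $d$. In the opposite direction, \cite[Theorem 1]{LMM} shows that for each $r\in(0,1)$ no $c>0$ makes \eqref{eq:c} true for all $n$, all $d$ and all densities. The counterexample requires $d>2r/(1-r)$. This leaves open what happens in a given dimension, how large the failure is, and whether \eqref{eq:alpha} holds for general densities with any exponent.

Let $c_n(r,d)$ be the largest $c$ such that \eqref{eq:c} holds for all independent $X_1,\dots,X_n$ with densities on $\R^d$, and let $c(r,d)=\inf_nc_n(r,d)$. Our first result determines the order of $c_n(r,d)$ in all cases.

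\begin{theorem}\label{thm:phase}
Let $d\ge1$ and $r\in(0,1)$.
\begin{enumerate}
\item If $r>d/(d+2)$, then $c(r,d)>0$.
\item If $r=d/(d+2)$, then
$$
\lim_{n\to\infty}(\log n)^{2/d}\,c_n(r,d)=\frac2d\Big(1+\frac2d\Big)^{1+d/2}\,\Gamma\Big(\frac d2\Big)^{2/d}.
$$
\item If $r<d/(d+2)$, then there is $\kappa=\kappa(r,d)>0$ such that for all $n\geq1$,
$$
\kappa\,n^{\frac{2r}{d(1-r)}-1}\le c_n(r,d)\le n^{\frac{2r}{d(1-r)}-1}.
$$
If $r\le(d-2)/d$, the upper bound is an equality for every $n$.
\end{enumerate}
\end{theorem}

For $r>d/(d+2)$ there is a natural candidate for $c(r,d)$. Under a second moment constraint, $h_r$ is maximized by a Student density, proportional to $(a+|x|^2)^{-\beta-1}$ \cite{CHV,LYZ}. Wang and Madiman \cite{WM} conjectured that such generalized Gaussians minimize the entropy of a sum when the entropies of the summands are given. This is false in general for a fixed number of summands \cite{JLPP}. Together with the Central Limit Theorem (CLT), however, it suggests the ratio of the entropy powers of a Gaussian and a Student vector with the same covariance, namely
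$$
\gamma(r,d)=r^{-\frac1{1-r}}\left(\frac{\eta^\eta\,\Gamma(\beta)}{\beta^\beta\,\Gamma(\eta)}\right)^{2/d}.
$$
The analogous ratio is the best constant for $r=\infty$ and $d\ge2$ \cite{MMX}.

\begin{theorem}\label{thm:sharp}
Let $d\ge1$ and $d/(d+2)<r<1$. Then $c(r,d)\le\gamma(r,d)$, and the following hold.
\begin{enumerate}
\item There is $r_d>d/(d+2)$ such that $c(r,d)=\gamma(r,d)$ whenever $r<r_d$.
\item For every $c<\gamma(r,d)$ there is $\tau=\tau(c,r,d)>0$ such that \eqref{eq:c} holds whenever $\max_iN_r(X_i)\le\tau\sum_iN_r(X_i)$. This is false for every $c>\gamma(r,d)$.
\end{enumerate}
\end{theorem}

Unlike \eqref{eq:c}, inequality \eqref{eq:alpha} holds for arbitrary densities in the whole range of $r$ and $d$.

\begin{theorem}\label{thm:alpha}
Let $d\ge1$ and $r\in(0,1)$. Inequality \eqref{eq:alpha} holds for all independent $X,Y$ with densities on $\R^d$, with
$$
\alpha=\frac{d(1-r)}{2r}\left\lceil\frac2{d(1-r)}\right\rceil .
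$$
It fails for every positive exponent smaller than $\max\{1,p\}$. In particular, for $r\le(d-2)/d$ the optimal exponent is $d(1-r)/(2r)$.
\end{theorem}

Thus for each $r$ the optimal exponent is determined in all dimensions $d\ge2/(1-r)$. In the remaining dimensions $\alpha<p+1/r\le1+3p$, so $\alpha$ is within a factor $4$ of the optimum, and $\alpha\to1$ as $r\to1$ in agreement with the classical EPI. On the classes treated in \cite{MM,LMM}, the exponents and constants given there may be better than those available for all densities.

The paper proceeds as follows. Section \ref{sec:clt} contains two estimates along the CLT, one of which is a one-sided Berry--Esseen bound for $N_r$. In Section \ref{sec:alpha} we prove Theorem \ref{thm:alpha} by splitting a convolution on $\R^d$ into two convolutions on $\R^{d+2}$. Theorems \ref{thm:phase} and \ref{thm:sharp} are proved in Section \ref{sec:const}, which ends with the questions that remain open.

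\section{Estimates along the CLT for R\'enyi entropies}\label{sec:clt}

We write $B_\rho$ for the centered ball of radius $\rho$ in $\R^d$ and $|B_\rho|=\omega_d\rho^d$ for its volume. The standard Gaussian vector is denoted by $Z$ and its density by $\phi$, so that $N_r(Z)=2\pi r^{-1/(1-r)}$. A function is \emph{radially decreasing} (\emph{increasing}) if it is a non-increasing (non-decreasing) function of $|x|$.

Radially decreasing densities are stable under convolution (see, e.g., \cite[Section 2]{LMM}). Applying this with the indicators of balls, we see that if $Y$ has such a density and $V\ge0$ is radially increasing, then $x\mapsto\EE V(x+Y)$ is radially increasing. The next result, which for two summands is implicit in Brascamp and Lieb \cite{BL}, reduces all our lower bounds to this class.

\begin{theorem}[Wang--Madiman \cite{WM}]\label{thm:WM}
Let $X_1,\dots,X_n$ be independent with densities $f_i$, and let $X_1^*,\dots,X_n^*$ be independent with the symmetric decreasing rearrangements $f_i^*$ as densities. Then $h_r(X_i^*)=h_r(X_i)$ and $h_r(\sum_iX_i)\ge h_r(\sum_iX_i^*)$.
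\end{theorem}

Our upper bounds on entropy come from H\"older's inequality applied to $f^r=(fV)^rV^{-r}$. For $V\colon\R^d\to[0,\infty]$ with $0<\int V^{-\beta}<\infty$, it gives
\begin{equation}\label{eq:holder}
N_r(X)^p\le\EE V(X)\,\Big(\int_{\R^d}V^{-\beta}\Big)^{1/\beta},
\end{equation}
with equality if the density of $X$ is proportional to $V^{-\beta-1}$. We first record a one-sided version, for triangular arrays, of the entropic CLT in \cite{LMM}.

\begin{lemma}\label{lem:upper}
Let $S_n$ have a density and identity covariance, and be a sum of independent centered vectors of norm at most $\delta_n$, where $\delta_n\to0$. Then $\limsup_nN_r(S_n)\le N_r(Z)$.
\end{lemma}

\begin{proof}
By Lindeberg's theorem, $S_n\to Z$ in law. Since $e^u\le1+u+u^2$ for $|u|\le1$, we have $\EE e^{\langle S_n,\theta\rangle}\le e$ for unit vectors $\theta$ and large $n$. Hence expectations of continuous functions of polynomial growth converge. Take $k>d/\beta$ and $V=\min\{\phi^{r-1},M(1+|x|^k)\}$ in \eqref{eq:holder} to get
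$$
\limsup_nN_r(S_n)^p\le\Big(\int\phi^r\Big)\Big(\int\phi^r+M^{-\beta}\int(1+|x|^k)^{-\beta}dx\Big)^{1/\beta}.
$$
As $M\to\infty$, the right-hand side tends to $\|\phi\|_r=N_r(Z)^p$.
\end{proof}

In the other direction we need an error that is linear in the third moments. We combine Cram\'er's exponential tilting with the following Berry--Esseen theorem.

\begin{theorem}[Bentkus \cite{Ben}]\label{thm:BE}
Let $Y_1,\dots,Y_n$ be independent centered vectors in $\R^d$ whose sum has an invertible covariance matrix $\Sigma$. For every convex set $A$,
$$
\Big|\PP\Big(\sum_iY_i\in A\Big)-\PP(\Sigma^{1/2}Z\in A)\Big|\le C_d\sum_i\EE|\Sigma^{-1/2}Y_i|^3.
$$
\end{theorem}

\begin{lemma}\label{lem:tail}
Let $X_1,\dots,X_n$ be independent and spherically symmetric. Suppose that $S=\sum_iX_i$ has identity covariance, and put $L=\sum_i\EE|X_i|^3$. For all $\rho\ge0$,
$$
\PP(|S|>\rho)\ge\PP(|Z|>\rho)-C_d\,L\,(1+\rho)^{d+2}e^{-\rho^2/2}.
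$$
\end{lemma}

\begin{proof}
Constants in this proof depend only on $d$. Put $t=1+\rho$ and $\eps=t^3L$, and fix a unit vector $e_1$. Let $H(y)$ be the mean of $e^{t\langle y,\theta\rangle}$ over $\theta\in S^{d-1}$. This function is radially increasing; let $H_\rho$ be its value at radius $\rho$. Integrating over a cap of radius $1/t$ gives $H_\rho\ge c\,t^{1-d}e^{t\rho}$, so
\begin{equation}\label{eq:H}
e^{t^2/2}/H_\rho\le Ct^{d-1}e^{-\rho^2/2}.
\end{equation}
The function $\chi(y)=\one_{\{|y|>\rho\}}H_\rho/H(y)$ takes values in $[0,1]$, and its super-level sets at positive levels are differences of two balls. By spherical symmetry,
\begin{equation}\label{eq:Ztilt}
H_\rho\,\PP(|Z|>\rho)=\EE\big[\chi(Z)e^{t\langle Z,e_1\rangle}\big]=e^{t^2/2}\,\EE\chi(Z+te_1).
\end{equation}
By \eqref{eq:H} and \eqref{eq:Ztilt}, the lemma is trivial if $\eps$ exceeds a fixed positive constant. We therefore assume that $\eps$ is small.

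Let $\widetilde X_i$ be independent vectors whose laws have densities $M_i^{-1}e^{t\langle x,e_1\rangle}\one_{\{|x|\le1/t\}}$ with respect to the laws of $X_i$, where $M_i$ is the normalizing constant. Let $\widetilde S=\sum_i\widetilde X_i$. Restricting to the rotation invariant event $\{\max_i|X_i|\le1/t\}$, we obtain as in \eqref{eq:Ztilt}
\begin{equation}\label{eq:Stilt}
H_\rho\,\PP(|S|>\rho)\ge\Big(\prod_iM_i\Big)\,\EE\chi(\widetilde S).
\end{equation}
Write $\sigma_i^2I$ for the covariance of $X_i$ and $\ell_i=\EE|X_i|^3$, so that $(t\sigma_i)^3\le t^3\ell_i\le\eps$. Taylor's formula, symmetry, and the bounds $\EE[|X_i|^j;|X_i|>1/t]\le t^{3-j}\ell_i$ for $j=0,2$ yield
\begin{align*}
\log M_i&=t^2\sigma_i^2/2+O(t^3\ell_i),&\EE\widetilde X_i&=t\sigma_i^2e_1+O(t^2\ell_i),\\
\operatorname{Cov}\widetilde X_i&=\sigma_i^2I+O(t\ell_i),&\EE|\widetilde X_i-\EE\widetilde X_i|^3&=O(\ell_i).
\end{align*}
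Thus $\prod_iM_i=e^{t^2/2}(1+O(\eps))$, and $\widetilde S$ has mean $te_1+O(\eps)$ and covariance $I+O(\eps)$. The Gaussian law with these parameters is within $O(\eps)$ of the law of $Z+te_1$ in total variation. Theorem \ref{thm:BE}, applied to balls, now gives $\EE\chi(\widetilde S)=\EE\chi(Z+te_1)+O(\eps)$. Comparing \eqref{eq:Ztilt} and \eqref{eq:Stilt}, we get $\PP(|S|>\rho)\ge\PP(|Z|>\rho)-C\eps e^{t^2/2}/H_\rho$, and \eqref{eq:H} finishes the proof.
\end{proof}

\begin{proposition}\label{prop:BE}
Let $X_1,\dots,X_n$ be independent with radially decreasing densities, and suppose that $S=\sum_iX_i$ has covariance $\sigma^2I$. Then
$$
\frac{N_r(S)}{N_r(Z)}\ge\sigma^2-\frac{K_0}{\sigma}\sum_{i=1}^n\EE|X_i|^3,
$$
where $K_0=K_0(r,d)>0$ can be chosen uniformly for $r$ in compact subsets of $(0,1)$.
\end{proposition}

\begin{proof}
By scaling, take $\sigma=1$. Let $f$ be the density of $S$, let $L$ be as in Lemma \ref{lem:tail}, and define
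$$
W=r\int_0^1\big(\lambda f+(1-\lambda)\phi\big)^{r-1}d\lambda .
$$
Then $W$ is radially increasing, $0\le W\le\phi^{r-1}$, and $W\cdot(f-\phi)=f^r-\phi^r$. Consequently
$$
\int f^r-\int\phi^r=\int_0^\infty\big[\PP(W(S)>u)-\PP(W(Z)>u)\big]\,du .
$$
If $\{W>u\}$ is nonempty, it is the complement of a ball $B_\rho$ up to a null set, and $\phi^{r-1}\ge u$ at radius $\rho$. Hence $e^{-\rho^2/2}\le C\min\{1,u^{-1/(1-r)}\}$. By Lemma \ref{lem:tail}, the integrand is at least
$$
-CLe^{-(1-r/2)\rho^2/2}\ge-C'L\min\big\{1,u^{-(1-r/2)/(1-r)}\big\},
$$
which is integrable in $u$. So $\int f^r\ge(1-C''L)\int\phi^r$. It remains to use $(1-x)_+^q\ge1-\max\{1,q\}x$ for $x\geq0$, with $q=2/(d(1-r))$. All constants are locally uniform in $r$.
\end{proof}

\section{R\'enyi EPIs with an exponent}\label{sec:alpha}

\subsection{Super-additivity of the $L^r$ quasi-norm}

The main step towards Theorem \ref{thm:alpha} is the following convolution inequality.

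\begin{theorem}\label{thm:norm}
If $d(1-r)\ge2$, then $\|f\star g\|_r\ge\|f\|_r+\|g\|_r$ for all probability densities $f,g$ on $\R^d$.
\end{theorem}

Let $u_a=\one_{B_a}/|B_a|$. By the layer cake formula, a radially decreasing density can be written as $f=\EE u_A$ for a random radius $A>0$. Let $\Theta$ be uniform on the unit sphere of $\R^{d+2}$ and independent of $A$. For $F\colon\R^{d+2}\to[0,\infty]$, define
$$
T_fF(x)=\EE F(x+A\Theta),\qquad x\in\R^{d+2}.
$$
The operator $T_f$ is symmetric with respect to Lebesgue measure and preserves radial functions. We identify a radial function on $\R^d$ with the function on $\R^{d+2}$ having the same profile.

We will use Archimedes' principle that the projection of $\Theta$ to $\R^d$ is uniform on $B_1$. This is a familiar tool for sums of uniform vectors; see \cite{MTW} and the references there. A relative of the next identity, for planar random walks, is due to Bernardi \cite{Ber}.

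\begin{lemma}\label{lem:split}
For radially decreasing densities $f,g$ on $\R^d$, we have $f\star g=T_gf+T_fg$ away from the origin, where the convolution on the left is taken in $\R^d$.
\end{lemma}

\begin{proof}
By Fubini's theorem we may take $f=u_a$ and $g=u_b$. Fix $x\ne0$ and cut the set $\{y:|y|\le b,\ |x-y|\le a\}$ along the hyperplane $|x-y|^2-a^2=|y|^2-b^2$. On the side where $|x-y|^2-a^2\le|y|^2-b^2$, the condition $|y|\le b$ implies $|x-y|\le a$. That piece is therefore
$$
\{y\in B_b:\ |x|^2+b^2-2\langle x,y\rangle\le a^2\}.
$$
By Archimedes' principle its volume is $|B_b|\,\PP(|x-b\Theta|\le a)$, with $x$ viewed in $\R^{d+2}$. Likewise, after substituting $x-y$ for $y$, the other piece has volume $|B_a|\,\PP(|x-a\Theta|\le b)$. Add the two volumes and divide by $|B_a||B_b|$.
\end{proof}

\begin{lemma}\label{lem:schur}
If $d(1-r)\ge2$ and $f,g$ are radially decreasing densities on $\R^d$, then $\int_{\R^d}(T_gf)^r\ge\int_{\R^d}f^r$.
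\end{lemma}

\begin{proof}
We use a form of Schur's test. Write $T=T_g$, and on $\R^{d+2}$ put $w(x)=|x|^{-d}$ and $v(x)=|x|^{d(1-r)-2}$. The Newtonian kernel $w$ is superharmonic, and $v$ is subharmonic because its exponent is non-negative. As $T$ is an average of spherical means, $Tw\le w$ and $Tv\ge v$. By H\"older's inequality,
$$
T(f^rw^{1-r})\le(Tf)^r(Tw)^{1-r}\le(Tf)^rw^{1-r}.
$$
Multiply by $v$ and integrate over $\R^{d+2}$. Since $vw^{1-r}=|x|^{-2}$, we obtain
$$
\int_{\R^{d+2}}\frac{(Tf)^r}{|x|^2}\ge\int_{\R^{d+2}}v\,T(f^rw^{1-r})=\int_{\R^{d+2}}f^rw^{1-r}\,Tv\ge\int_{\R^{d+2}}\frac{f^r}{|x|^2}.
$$
For radial $F$, the integral $\int_{\R^{d+2}}F|x|^{-2}$ is a fixed multiple of $\int_{\R^d}F$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:norm}]
By Theorem \ref{thm:WM} we may assume that $f$ and $g$ are radially decreasing. Lemma \ref{lem:split}, the reverse Minkowski inequality and Lemma \ref{lem:schur} give
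\[
\|f\star g\|_r=\|T_gf+T_fg\|_r\ge\|T_gf\|_r+\|T_fg\|_r\ge\|f\|_r+\|g\|_r.\qedhere
\]
\end{proof}

Equality is approached by vectors which are close to zero with high probability.

\begin{lemma}\label{lem:example}
For all $d,n\ge1$ and $r\in(0,1)$, we have $\inf_f\|f^{\star n}\|_r/\|f\|_r\le n$, where the infimum is over bounded, compactly supported densities.
\end{lemma}

\begin{proof}
Let $f=(1-\eps)u_\delta+\eps u_1$ with $\eps,\delta\in(0,1)$. Then $\int f^r\ge\eps^r|B_1|^{1-r}$, and
$$
f^{\star n}\le u_\delta^{\star n}+n\eps\,u_1\star u_\delta^{\star(n-1)}+(n\eps)^2h
$$
for some density $h$ supported in $B_n$. The $r$-th power of a density supported in a ball $B$ has integral at most $|B|^{1-r}$. Since $x\mapsto x^r$ is subadditive,
$$
\int(f^{\star n})^r\le|B_{n\delta}|^{1-r}+(n\eps)^r|B_{1+n\delta}|^{1-r}+(n\eps)^{2r}|B_n|^{1-r}.
$$
Divide by $\int f^r$, let $\delta\to0$, and then let $\eps\to0$.
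\end{proof}

\subsection{Proof of Theorem \ref{thm:alpha}}

Let $f,g$ be the densities of $X,Y$, and let $k=\lceil2/(d(1-r))\rceil$. Theorem \ref{thm:norm} applies in dimension $kd$ to the tensor powers $f^{\otimes k}$ and $g^{\otimes k}$, whose convolution is $(f\star g)^{\otimes k}$. Hence
$$
\|f\star g\|_r^k\ge\|f\|_r^k+\|g\|_r^k,
$$
which is \eqref{eq:alpha} with $\alpha=kp$. Conversely, suppose that \eqref{eq:alpha} holds with some $\alpha>0$. Two standard Gaussians give $2^\alpha\ge2$, and Lemma \ref{lem:example} with $n=2$ gives $2^{\alpha/p}\ge2$. Finally, $r\le(d-2)/d$ means that $k=1$. \qed

\section{R\'enyi EPIs with a constant}\label{sec:const}

\subsection{A moment bound for the summands}

We show that the entropy of a sum controls a generalized second moment of its summands. For Theorem \ref{thm:sharp} it is essential that the bound $d=\EE|Z|^2$ below has no extra factor.

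\begin{proposition}\label{prop:key}
There are $K,C_0>0$, depending only on $r$ and $d$ and uniform for $r$ in compact subsets of $(0,1)$, with the following property. Put $\delta=1/(2K)$. Let $X_1,\dots,X_n$ be independent with radially decreasing densities, and suppose that $S=\sum_iX_i$ satisfies $N_r(S)=N_r(Z)$. Then there is $\psi\colon\R^d\to[0,\infty]$ such that
$$
\psi(x)=|x|^2-K|x|^3\ \text{ on }B_\delta,\qquad\int_{|x|>\delta}\psi^{-\beta}\le C_0,\qquad\sum_{i=1}^n\EE\psi(X_i)\le d.
$$
\end{proposition}

\begin{proof}
Take $K=2dK_0$, with $K_0$ from Proposition \ref{prop:BE}. Let $f$ be the density of $S$, so that $\int f^r=\int\phi^r$. Put $V=f^{r-1}/\int\phi^r$, with $V=\infty$ where $f=0$. Then $V$ is radially increasing, and
\begin{equation}\label{eq:V}
\EE V(S)=1,\qquad\Big(\int V^{-\beta}\Big)^{1/\beta}=N_r(Z)^p.
\end{equation}
Since $f(x)\le1/(\omega_d|x|^d)$, there is $R=R(r,d)\ge\delta$ such that $V\ge8$ outside $B_R$.

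\emph{Step 1: large values.} Let $\mu=\sum_i\EE[V(X_i);|X_i|>R]$ and $E=\{\max_i|X_i|>R\}$, so that $\PP(E)\le\mu/8$. We use L\'evy's reflection argument. Partition $E$ into the events
$$
E_i=\{|X_i|>R\text{ and }|X_j|\le R\text{ for all }j<i\}.
$$
Changing the signs of all $X_j$ with $j\ne i$ preserves the joint law and $E_i$. As $\max\{|x+y|,|x-y|\}\ge|x|$, it follows that
$$
1\ge\EE[V(S);E]\ge\frac12\sum_i\EE[V(X_i);E_i].
$$
The last expression is at least $4\PP(E)$, so $\PP(E)\le1/4$. By independence it is also at least $\frac12(1-\PP(E))\mu\ge3\mu/8$. Hence $\mu\le8/3$, and
\begin{equation}\label{eq:cond}
\EE[V(S)\mid E^c]\le\frac{1-3\mu/8}{1-\mu/8}\le1-\frac\mu4 .
\end{equation}

\emph{Step 2: small values.} Let $X_i'$ be independent, with the law of $X_i$ conditioned on $|X_i|\le R$. Set $Y_i=X_i'$ if $|X_i'|\le\delta$, and otherwise let $Y_i$ be an independent uniform point of $B_\delta$. Both $X_i'$ and $Y_i$ have radially decreasing densities, and $|Y_i|\le|X_i'|$. By the monotonicity noted before Theorem \ref{thm:WM}, replacing the $X_i'$ by the $Y_i$ one at a time does not increase the expectation of $V$ at their sum. Thus $Y=\sum_iY_i$ satisfies $\EE V(Y)\le1-\mu/4$ by \eqref{eq:cond}. Now \eqref{eq:holder} and \eqref{eq:V} give
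\begin{equation}\label{eq:Y}
\frac{N_r(Y)}{N_r(Z)}\le\Big(1-\frac\mu4\Big)^{1/p}\le1-b\mu,\qquad b=\frac14\min\Big\{1,\frac1p\Big\}.
\end{equation}
Let $\psi_0(x)=|x|^2-K|x|^3$, which is at least $|x|^2/2$ on $B_\delta$. We claim that
\begin{equation}\label{eq:psi0}
\sum_i\EE\psi_0(Y_i)\le d(1-b\mu).
\end{equation}
Let $\sigma^2I$ be the covariance of $Y$. If $\sigma\ge1/2$, the claim follows from \eqref{eq:Y}, Proposition \ref{prop:BE} and the choice of $K$. If $\sigma<1/2$, the left-hand side is at most $d/4$, while $b\mu\le2/3$.

Finally, let $\psi$ be equal to $\psi_0$ on $B_\delta$, to the mean of $\psi_0$ over $B_\delta$ on $B_R\setminus B_\delta$, and to $dbV$ outside $B_R$. Then
$$
\EE[\psi(X_i);|X_i|\le R]\le\EE\psi(X_i')=\EE\psi_0(Y_i),
$$
so $\sum_i\EE\psi(X_i)\le d(1-b\mu)+db\mu=d$ by \eqref{eq:psi0}. The bound on $\int_{|x|>\delta}\psi^{-\beta}$ follows from \eqref{eq:V}, since $K$, $R$ and $1/b$ are locally bounded in $r$.
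\end{proof}

To prove a lower bound of the form \eqref{eq:c}, we may assume that the densities are radially decreasing, by Theorem \ref{thm:WM}. We may also assume that $S=\sum_iX_i$ has finite entropy, and then, by scaling, that $N_r(S)=N_r(Z)$. We do so in all the lower bounds below. Put $m_i=\EE\psi(X_i)>0$. Applying \eqref{eq:holder} to $a+\psi$, we obtain for every $a\ge0$
\begin{equation}\label{eq:master}
N_r(X_i)^p\le(a+m_i)J(a)^{1/\beta},\qquad\sum_{i=1}^nm_i\le d,
\end{equation}
where
$$
J(a)=C_0+\int_{B_\delta}(a+|x|^2-K|x|^3)^{-\beta}\,dx .
$$
The function $J$ does not depend on $n$ or on the summands.

The range $0\le\eta\le1/4$ corresponds to a compact interval of $r$, on which we take $K$ and $C_0$ to depend only on $d$. By the mean value theorem, the integrand defining $J$ exceeds $(a+|x|^2)^{-\beta}$ by at most $\beta K2^{\beta+1}|x|^{1-2\beta}$. Since $1-2\beta=1-2\eta-d$, this gives
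\begin{equation}\label{eq:J}
J(a)\le\int_{B_\delta}(a+|x|^2)^{-\beta}dx+C_1\qquad(0\le\eta\le1/4),
\end{equation}
with $C_1$ depending only on $d$.

\subsection{Proof of Theorem \ref{thm:sharp}}

Here $\eta>0$, and for $a>0$ we have
$$
J_0(a):=\int_{\R^d}(a+|x|^2)^{-\beta}dx=\pi^{d/2}\frac{\Gamma(\eta)}{\Gamma(\beta)}\,a^{-\eta}.
$$
A Student vector $X$ with density proportional to $(a+|x|^2)^{-\beta-1}$ has second moment $m=\EE|X|^2=ad/(2\eta)$. By the equality case of \eqref{eq:holder},
\begin{equation}\label{eq:student}
N_r(X)=\big((a+m)^\beta J_0(a)\big)^{2/d}=\frac md\cdot\frac{N_r(Z)}{\gamma(r,d)}.
\end{equation}

\emph{Upper bounds.} Let $X^R$ be $X$ conditioned on $|X|\le R$, and let $X_1,X_2,\dots$ be independent copies of $X^R$. By Lemma \ref{lem:upper},
$$
\limsup_{n\to\infty}\frac{N_r(X_1+\cdots+X_n)}{nN_r(X^R)}\le\frac{N_r(Z)\,\EE|X^R|^2}{d\,N_r(X^R)}.
$$
By \eqref{eq:student}, the right-hand side tends to $\gamma(r,d)$ as $R\to\infty$. This proves $c(r,d)\le\gamma(r,d)$ and the last assertion of part 2.

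\emph{Lower bounds.} Use \eqref{eq:master} with $a=a_i=2\eta m_i/d\in(0,2\eta]$. The second equality in \eqref{eq:student} turns it into
\begin{equation}\label{eq:Q}
\gamma(r,d)\,N_r(X_i)\le Q(a_i)\,\frac{m_i}d\,N_r(S),\qquad Q=(J/J_0)^{2/d}.
\end{equation}
If $\eta\le1/4$ and $a\le2\eta$, then \eqref{eq:J} gives
$$
J(a)-J_0(a)\le C_1-\int_{|x|>\delta}(1+|x|^2)^{-d/2-\eta}dx.
$$
The integral tends to infinity as $\eta\downarrow0$. Hence, for $\eta$ below a positive bound depending only on $d$, we have $Q\le1$ on $(0,2\eta]$. Summing \eqref{eq:Q} over $i$ proves part 1.

Now fix any $\eta>0$. Substitute $x=\sqrt a\,y$ in the definition of $J$. Dominated convergence, with majorant $(1+|y|^2/2)^{-\beta}$, shows that
\begin{equation}\label{eq:Qlim}
\lim_{a\to0}Q(a)=1.
\end{equation}
Given $\eps>0$, there is thus $m_*=m_*(\eps,r,d)>0$ such that $Q(a_i)\le1+\eps$ whenever $m_i\le m_*$. At most $d/m_*$ indices have $m_i>m_*$. Summing \eqref{eq:Q} over the other indices and using the hypothesis of part 2, we get
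$$
\gamma(r,d)\Big(1-\frac{d\tau}{m_*}\Big)\sum_{i=1}^nN_r(X_i)\le(1+\eps)N_r(S).
$$
Choosing first $\eps$ and then $\tau$ small proves part 2. \qed

\subsection{Proof of Theorem \ref{thm:phase}}

\emph{The case $r>d/(d+2)$.} The function $Q$ is continuous, so by \eqref{eq:Qlim} it is bounded on $(0,2\eta]$. Summing \eqref{eq:Q} gives $c(r,d)\ge\gamma(r,d)/\sup_{(0,2\eta]}Q>0$.

\medskip
\emph{The case $r=d/(d+2)$.} Now $p=1$ and $\beta=d/2$. Put $s_d=d\omega_d/2=\pi^{d/2}/\Gamma(d/2)$. By \eqref{eq:J}, $J(a)\le s_d\log(1/a)+O(1)$ as $a\to0$. Summing \eqref{eq:master} with $a=1/(n\log n)$, we find
$$
\sum_{i=1}^nN_r(X_i)\le(d+o(1))(s_d\log n)^{2/d},
$$
uniformly over the summands. Therefore
\begin{equation}\label{eq:crit}
\liminf_{n\to\infty}(\log n)^{2/d}c_n(r,d)\ge\frac{N_r(Z)}{d\,s_d^{2/d}}=\frac2d\Big(1+\frac2d\Big)^{1+d/2}\Gamma\Big(\frac d2\Big)^{2/d}.
\end{equation}

For the converse we truncate a power law, as in \cite{LMM}, but at a radius depending on $n$. Let $X_1,\dots,X_n$ be independent with density $A_n(1+|x|^2)^{-\beta-1}\one_{\{|x|\le\sqrt n\}}$. The normalizing constants $A_n$ have a positive limit, and
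$$
I_n:=\int_{|x|\le\sqrt n}(1+|x|^2)^{-\beta}dx\sim s_d\log n,\qquad\EE|X_1|^2=A_nI_n-1,\qquad N_r(X_1)=A_nI_n^{1+2/d}.
$$
When the sum is normalized to have identity covariance, each summand has norm $O((\log n)^{-1/2})$. So Lemma \ref{lem:upper} applies, and
$$
c_n(r,d)\le\frac{N_r(X_1+\cdots+X_n)}{nN_r(X_1)}\le(1+o(1))\frac{N_r(Z)}{d\,I_n^{2/d}},
$$
which matches \eqref{eq:crit}.

\medskip
\emph{The case $r<d/(d+2)$.} Lemma \ref{lem:example} gives $c_n(r,d)\le n^{1/p-1}$. Since $2\beta<d$, we have $J(0)<\infty$. Summing \eqref{eq:master} with $a=0$ yields
$$
N_r(S)^p\ge\kappa^p\sum_{i=1}^nN_r(X_i)^p
$$
for some $\kappa=\kappa(r,d)>0$. If $r\le(d-2)/d$, iterating Theorem \ref{thm:norm} gives this with $\kappa=1$. As $p>1$, we have $(\sum_iN_r(X_i)^p)^{1/p}\ge n^{1/p-1}\sum_iN_r(X_i)$, which completes the proof. \qed

\begin{remark}
Theorem \ref{thm:norm} does not extend to all $r<d/(d+2)$. Indeed, for large $n$ the bounded, compactly supported densities used in the critical case satisfy $\|f^{\star n}\|_r<n\|f\|_r$ at $r=d/(d+2)$, and by continuity also at nearby $r$. We have not determined the optimal exponent in \eqref{eq:alpha} for $r>(d-2)/d$.
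\end{remark}

\begin{remark}
We conjecture that $c(r,d)=\gamma(r,d)$ on the whole interval $d/(d+2)<r<1$. Theorem \ref{thm:sharp} proves this only for $r<r_d$, and we have not made $r_d$ or the lower bound in part 1 of Theorem \ref{thm:phase} numerically explicit. By part 2 of Theorem \ref{thm:sharp}, families that violate the conjecture by a fixed margin must contain a summand carrying a fixed proportion of $\sum_iN_r(X_i)$.
\end{remark}

\end{document}
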